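\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathpartir}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constrInternal}[thm]{Construction}
\newenvironment{construction}[1]
  {\begin{constrInternal}[{for Problem~\ref{#1}}]}
  {\qed\end{constrInternal}}

\newcommand{\op}{\mathsf{op}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\homt}{\mathsf{hom}}
\newcommand{\sci}{\mathsf{i}}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ua}{\mathsf{ua}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Jump}{\mathrm{Jump}}
\newcommand{\Mil}{\mathrm{Join}}
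\newcommand{\id}{\mathrm{id}}

\title{Directed homotopy type theory in directed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a model of North's directed homotopy type theory in which contexts are directed spaces, every directed space is a type, and $\homt_X(x,y)$ is the space of directed paths from $x$ to $y$. This solves the problem left open by North, including the construction of a universe.

The model has $\Sigma$-types, a universe of small directed spaces, and a universe of small undirected spaces. The second universe satisfies directed univalence. It is a directed space in which the space of directed paths from $A$ to $B$ is homotopy equivalent to the space of maps $A\to B$, continuously in $A$ and $B$.

Our interpretation differs in two respects from the one North sketched. We prove that, in the presence of $\Sigma$-types, the sketch cannot be completed as it stands, and that neither change is enough by itself.
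\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A directed space is a space with a distinguished class of paths, which need not be closed under reversal \cite{Gra03}. In the study of concurrency, the points are the states of a system and the directed paths are its executions. The main invariants are the homotopy types of the spaces of executions between two states \cite{FGHMR}.

North \cite{Nor19} proposed a type theory for reasoning about directed spaces and about higher categories. It has a type former $\homt$, a directed analogue of the identity type, and two operations $\op$ and $\core$ which keep track of variance. She interpreted it in categories. For directed spaces she sketched what the closed types should be. She left open the construction of a model, and singled out the universe as the hard part.

We construct such a model. Its directed spaces satisfy Grandis's axioms, over a convenient category of spaces in the style of Spanier. They include, as a full subcategory, all of Grandis's d-spaces whose topology is sequential.

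\begin{thm}\label{main}
North's type theory, extended by $\Sigma$-types, has a model with strict substitution and the following properties.
\begin{enumerate}
\item The contexts are the directed spaces, and every directed space is a closed type.
\item For a directed space $X$, the type $X^\op$ is obtained by reversing the directed paths, and $X^\core$ by keeping those whose reverse is also directed. The type $\homt_X(x,y)$ is the space of directed paths from $x$ to $y$, and every path in this space is directed.
\end{enumerate}
Given an inaccessible cardinal, the model also has two universes.
\begin{enumerate}
\setcounter{enumi}{2}
\item A directed space $\V$ classifies all small types in small contexts, and is strictly closed under $\core$, $\op$, $\homt$ and $\Sigma$.
\item A directed space $\U$ does the same for the types whose fibres are undirected. It contains the $\homt$ types of all types in $\V$, and it satisfies directed univalence.
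\end{enumerate}
\end{thm}

In North's sketch, $X^\core$ has only constant directed paths, and the directed paths of $\homt_X(x,y)$ are the directed homotopies. Proposition~\ref{nogo} shows that no model with $\Sigma$-types looks like this. Our core agrees with hers on all partially ordered spaces.

The proof has two main steps. A type will be a family of directed spaces with a transport along directed paths. For a $\homt$ type, transport really depends on the path, so it does not commute around directed squares. The elimination rule nevertheless asks that transport preserve directedness, for $T$, $T^\op$ and $T^\core$ alike. The first step is to find an axiom which ensures this and is preserved by all the type formers. We call it \emph{exchange}.

The second step is the universe. Being directed is a property of a path, whereas transport is structure. A point of the universe must therefore carry a code from which transport can be recovered, and directed univalence requires that different codes for the same type be connected. We connect them with Milnor's infinite join, add a directed edge for every map, and take a fixed point.

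\subsection{Previous work}

The type theories of \cite{LH11,Nor19,AN24,CN26} are interpreted in those papers in $1$-categories, where morphisms form sets. Simplicial type theory \cite{RS17} has higher-dimensional models. Directed univalent universes have been constructed in bicubical sets \cite{WL20}, in modal extensions of simplicial type theory \cite{GWB24,GWB26}, and in simplicial objects of an $\infty$-topos \cite{CRS26}. In all of these higher-dimensional settings, $\homt$ types can be transported along undirected paths. As North points out, this fails in directed spaces. We know of no earlier model of a directed type theory in directed spaces.

We borrow several tools. Actions of paths of variable length are the transitive lifting functions of classical fibration theory \cite{May75}, and such paths were used to model identity types in \cite{BG12,OP19}. Our core is the analogue of the maximal subgroupoid of a category. The codes of our universes are generated in the inductive-recursive manner \cite{Dyb00}. The join is Milnor's \cite{Mil56}, and the homotopy that shifts its coordinates is standard \cite{Hus94}. Our jump families play the role of the directed glue types of \cite{WL20}. The reduction of univalence to a statement about identity maps is familiar in the undirected case \cite{OP18}.

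\subsection{Organization}

Section~\ref{sec:syntax} lists the rules. Section~\ref{sec:semantics} interprets North's rules and $\Sigma$-types, which proves parts (1) and (2) of Theorem~\ref{main}. Section~\ref{sec:universes} proves parts (3) and (4). Section~\ref{sec:concurrency} shows that the changes to the sketch are needed and returns to concurrency.

\section{The syntax}\label{sec:syntax}

We start from the structural rules of Martin-L\"of type theory and add the rules of \cite{Nor19}. Each type $T$ has associated types $T^\core$ and $T^\op$ in the same context, and each term $t:T^\core$ gives terms $\sci t:T$ and $\sci^\op t:T^\op$. The formation and introduction rules are
\[
\inferrule{\Gamma\vdash s:T^\op \\ \Gamma\vdash t:T}{\Gamma\vdash\homt_T(s,t)\type}
\qquad\qquad
\inferrule{\Gamma\vdash t:T^\core}{\Gamma\vdash 1_t:\homt_T(\sci^\op t,\sci t)}
\]
Given a type $\Gamma,s:T^\core\vdash\Theta(s)$, consider the contexts
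\begin{align*}
\Delta_0&=\Gamma,\ s:T^\core,\ \theta:\Theta(s),\\
\Delta_R&=\Gamma,\ s:T^\core,\ t:T,\ f:\homt_T(\sci^\op s,t),\ \theta:\Theta(s),\\
\Delta_L&=\Gamma,\ s:T^\op,\ t:T^\core,\ f:\homt_T(s,\sci t),\ \theta:\Theta(t).
\end{align*}
Let $\Delta$ be $\Delta_R$ or $\Delta_L$, and let $r:\Delta_0\to\Delta$ be the substitution that puts $1_s$ for $f$. The right and left elimination and computation rules are the two instances of
\[
\inferrule{\Delta\vdash D\type \\ \Delta_0\vdash d:D[r]}{\Delta\vdash \mathsf e(d):D}
\qquad\qquad \mathsf e(d)[r]\equiv d .
\]
We also include $\Sigma$-types, with projections and judgemental $\beta$ and $\eta$ rules.

\subsection{Universes and directed univalence}

We add two closed types $\V$ and $\U$. A term $a$ of either one is a \emph{code} for a type $\El(a)$. We ask for the following operations on codes, each of which must commute with substitution and decode to the indicated type up to judgemental equality.
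\begin{itemize}
\item Both universes have codes for $\Sigma$-types.
\item For $a:\V$ there are codes in $\V$ for $\El(a)^\core$ and $\El(a)^\op$, and codes in $\U$ for the types $\homt_{\El(a)}(s,t)$.
\item For $a:\U$ there is a code in $\V$ for $\El(a)$. Moreover $\El(a)^\core\equiv\El(a)\equiv\El(a)^\op$, and $\sci$ and $\sci^\op$ are identities on this type.
\item For $a:\U^\op$ and $b:\U$ there is a code in $\U$ for a type $\Fun(a,b)$.
\end{itemize}
When $a:\U^\core$, the type $\Fun(\sci^\op a,b)$ has the usual abstraction and application rules for functions from $\El(\sci a)$ to $\El(b)$. In that case right elimination turns a term of $\homt_\U(\sci^\op a,b)$ into such a function, namely transport.

\emph{Directed univalence} asks for maps
\[
\tr:\homt_\U(a,b)\to\Fun(a,b),\qquad \ua:\Fun(a,b)\to\homt_\U(a,b)
\]
in the context $a:\U^\op,\ b:\U$, where a map means a term with one more variable. The map $\tr$ must specialize to transport, and there must be terms of the types $\homt(\tr(\ua f),f)$ and $\homt(\ua(\tr\, p),p)$ for variables $f$ and $p$.

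\section{The semantics in directed spaces}\label{sec:semantics}

\subsection{Directed spaces}

A \emph{space} is a set $X$ together with, for each compact metrizable $Z$, a set of functions $Z\to X$ called \emph{plots}. Constant functions are plots. Plots are closed under precomposition with continuous maps. A function is a plot if its restrictions to the members of a finite closed cover are plots. A function between spaces is \emph{continuous} if it preserves plots.

This is a variant of Spanier's quasi-topologies \cite{Spa63}. A topological space has its continuous maps as plots, and sequential spaces embed fully faithfully in this way. Subspaces, products and disjoint unions have the evident plots. To avoid questions of size, take $Z$ to range over the closed subspaces of the Hilbert cube.

A \emph{path} of length $\ell\ge0$ is a plot $p:[0,\ell]\to X$. We write $\bar p$ for its reverse, $p[s,t]$ for its restriction to $[s,t]$ regarded as a path of length $t-s$, and $p\cdot q$ for $p$ followed by $q$. A family $(p_z)_{z\in Z}$ of paths is a plot if the length $\ell_z$ is continuous and $(z,t)\mapsto p_z(t)$ is a plot on $\{(z,t):0\le t\le\ell_z\}$. Reversal, restriction and concatenation are then continuous. When $X$ is topological, these are the plots of the usual space of Moore paths.

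A \emph{directed space} is a space with a set of paths, called \emph{directed}. This set contains the constant paths, and is closed under concatenation and under precomposition with continuous non-decreasing maps $[0,\ell']\to[0,\ell]$. A \emph{directed map} is a continuous map which preserves directed paths. We write $MX$ for the space of directed paths of $X$. Pullbacks exist, and a path in a pullback is directed when its projections are.

A path is \emph{reversible} if it and its reverse are directed. Reversing the directed paths of $X$ gives $X^\op$, and keeping the reversible ones gives $X^\core$. We call $X$ \emph{undirected} if all its paths are directed. For a space $Z$, let $Z^\delta$ be the directed space in which only the constant paths are directed. Let $\vec I_\ell$ be $[0,\ell]$ with the non-decreasing paths. Thus the plots of $X$ are the directed maps $Z^\delta\to X$, and its directed paths are the directed maps $\vec I_\ell\to X$.

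\subsection{The comprehension category}

\begin{defn}\label{deftype}
A \emph{type} $T$ over a directed space $\Gamma$ consists of the data (T1)--(T3), subject to (T4).
\begin{itemize}
\item[(T1)] A set $T_\gamma$ for each $\gamma\in\Gamma$, and plots on $|T|=\{(\gamma,e):e\in T_\gamma\}$ which make it a space with a continuous projection to $\Gamma$.
\item[(T2)] The structure of a directed space on each subspace $T_\gamma$.
\item[(T3)] A directed map $p_*:T_\gamma\to T_{\gamma'}$ for each directed path $p$ from $\gamma$ to $\gamma'$. Paths of length zero act as identities, $(p\cdot q)_*=q_*p_*$, and the action $M\Gamma\times_\Gamma|T|\to|T|$ is continuous.
\item[(T4)] (\emph{Exchange}.) Let $t\mapsto(\gamma(t),e(t))$ be any path in $|T|$, of length $\ell$. Let $p_{t,w}$ be directed paths from $\gamma(t)$ to a fixed point $\gamma'$, continuous in $(t,w)\in[0,\ell]\times[0,1]$. If the path $t\mapsto(p_{t,w})_*e(t)$ is directed in $T_{\gamma'}$ for one value of $w$, then it is directed for every $w$.
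\end{itemize}
A type is \emph{undirected} if all its fibres are. In that case (T4) is automatic.
\end{defn}

Let $(p,e)$ be a path of length $\ell$ in $|T|$, with $p$ directed. For $s\le\ell$, transport gives a path in the fibre $T_{p(s)}$,
\[
e^s(t)=p[t,s]_*\,e(t)\qquad(0\le t\le s).
\]
We call $(p,e)$ \emph{directed} if every $e^s$ is directed, and we write $\Gamma.T$ for $|T|$ with these paths.

We will often apply exchange to a family of paths indexed by $t\le v\le s$, with $s$ fixed. This means that we put $v=t+w(s-t)$.

\begin{lemma}\label{basic}
Let $T$ be a type over $\Gamma$.
\begin{enumerate}
\item[(a)] If $(p_w)_{w\in[0,1]}$ is a continuous family of directed paths from $\gamma$ to $\gamma'$ and $e\in T_\gamma$, then $w\mapsto(p_w)_*e$ is reversible in $T_{\gamma'}$.
\item[(b)] A path in a fibre $T_\gamma$ is directed in $\Gamma.T$ if and only if it is directed in $T_\gamma$.
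\item[(c)] $\Gamma.T$ is a directed space.
\item[(d)] For a directed path $p$ and $e\in T_{p(0)}$, the \emph{horizontal lift} $t\mapsto(p(t),p[0,t]_*e)$ is directed in $\Gamma.T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply exchange to the constant path at $(\gamma,e)$ and the family $p_{tw}$. For $w=0$ the resulting path is constant, so for $w=1$ it is directed. The same applies to the family $p_{1-w}$.

(b) Apply exchange to the constant paths at $\gamma$ of length $w(s-t)$. It shows that $e^s$ is directed if and only if $e[0,s]$ is.

(c) Constant paths are directed by (b). Let $(p,e)$ have length $\ell$ and be followed by $(q,e')$, both directed. At a time $s\le\ell$ the path associated with the concatenation is $e^s$. At time $\ell+s$ it is $(q[0,s]_*\circ e^\ell)\cdot e'^s$. Both are directed.

Now let $\phi$ be non-decreasing and fix $s$. Apply exchange to the path $(p\phi,e\phi)$ and the family
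\[
(p\phi)[t,v]\cdot p[\phi(v),\phi(s)]\qquad(t\le v\le s).
\]
For $v=t$ we obtain the directed path $e^{\phi(s)}\circ\phi$. For $v=s$ we obtain $(e\phi)^s$, which is therefore directed.

(d) The associated paths in the fibres are constant.
\end{proof}

The next lemma says that transport carries directed paths to directed paths, even when the route of transport varies.

\begin{lemma}\label{push}
Let $a$ and $b$ be directed paths of the same length in $\Gamma$. Let $p_t$ be a directed path from $a(t)$ to $b(t)$, continuous in $t$. If $(a,e)$ is directed in $\Gamma.T$, then so is $t\mapsto(b(t),(p_t)_*e(t))$.
\end{lemma}

\begin{proof}
Fix $s$ and apply exchange to $(a,e)$ and the family $a[t,v]\cdot p_v\cdot b[v,s]$ for $t\le v\le s$. For $v=s$ we obtain $(p_s)_*\circ e^s$, which is directed. For $v=t$ we obtain $t\mapsto b[t,s]_*(p_t)_*e(t)$, which is the path we had to consider.
\end{proof}

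\begin{prob}\label{p:comp}
To construct a split full comprehension category \cite{Jac93} over directed spaces whose types are those of Definition~\ref{deftype}.
\end{prob}

\begin{example}
Every directed space $X$ is a type over the point, with all paths acting as identities. Its weakening to $\Gamma$ will have comprehension $\Gamma\times X$, so its terms in context $\Gamma$ will be the directed maps $\Gamma\to X$.
\end{example}

\begin{construction}{p:comp}
For a directed map $\sigma:\Gamma'\to\Gamma$, put $T[\sigma]_\gamma=T_{\sigma(\gamma)}$. Give $|T[\sigma]|$ the plots of $\Gamma'\times_\Gamma|T|$, and let $p$ act as $(\sigma p)_*$. This is a type, and the operation is strictly functorial in $\sigma$.

The comprehension of $T$ is the projection $\Gamma.T\to\Gamma$. By the definition of its directed paths, $\Gamma'.T[\sigma]$ is the pullback of $\Gamma.T$ along $\sigma$. Morphisms of types are directed maps between comprehensions, so the terms of $T$ are the directed sections of $\Gamma.T\to\Gamma$.
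\end{construction}

If $T$ is undirected, every path in $|T|$ over a directed path is directed. Hence \emph{the terms of an undirected type are exactly its continuous sections}.

\subsection{$\core$ and $\op$}

\begin{prob}\label{p:core}
To construct $T^\core$, $T^\op$, $\sci$ and $\sci^\op$, compatibly with substitution.
\end{prob}

\begin{construction}{p:core}
Keep the space $|T|$ and the action, and replace each fibre by its core or its opposite. Exchange for $T^\op$ is exchange for $T$ with the parameter $t$ reversed. This is the reason for allowing arbitrary paths in (T4). Exchange for $T^\core$ follows from exchange for $T$ and $T^\op$.

A path is directed in $\Gamma.T^\core$ if and only if it is directed in both $\Gamma.T$ and $\Gamma.T^\op$. So a term $t$ of $T^\core$ is also a term of $T$ and of $T^\op$, and we take these to be $\sci t$ and $\sci^\op t$.
\end{construction}

\subsection{$\homt$ formation and introduction}

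\begin{prob}\label{p:hom}
To construct, compatibly with substitution, a type $\homt_T(s,t)$ for terms $s$ of $T^\op$ and $t$ of $T$, and a term $1_t$ for each term $t$ of $T^\core$.
\end{prob}

\begin{example}
For a directed space $X$, the type $\homt_X$ over $X^\op\times X$ will have total space $MX$. A path of pairs $(p,q)$ will act by $f\mapsto\bar p\cdot f\cdot q$.
\end{example}

\begin{construction}{p:hom}
The fibre over $\gamma$ is the set of directed paths in $T_\gamma$ from $s(\gamma)$ to $t(\gamma)$. The total space has the plots it inherits from the space of paths in $|T|$. The fibres are undirected.

Let $p$ be a directed path of length $\ell$ from $\gamma$ to $\gamma'$. Since $t$ is a term, the path
\[
t_p(u)=p[u,\ell]_*\,t(p(u))
\]
is directed in $T_{\gamma'}$ and runs from $p_*t(\gamma)$ to $t(\gamma')$. The path $s_p$ defined in the same way is directed in $T_{\gamma'}^\op$. Let $p$ act by
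\[
f\longmapsto \overline{s_p}\cdot(p_*\circ f)\cdot t_p .
\]
This is continuous in $(p,f)$, and it is the identity when $\ell=0$. The composition law follows from $t_{p\cdot q}=(q_*\circ t_p)\cdot t_q$ and the same equation for $s$.

Finally, $1_t(\gamma)$ is the path of length zero at $t(\gamma)$. This is a continuous section, and hence a term. All these formulas commute strictly with substitution.
\end{construction}

\subsection{$\homt$ elimination and computation}

\begin{prob}\label{p:elim}
In the notation of Section~\ref{sec:syntax}, to construct from a term $d$ of $D[r]$ a term $\mathsf e(d)$ of $D$ with $\mathsf e(d)[r]=d$, compatibly with substitution in $\Gamma$.
\end{prob}

\begin{construction}{p:elim}
Let $\rho:\Delta\to\Delta_0$ be the projection. For a point $z=(\gamma,s,t,f,\theta)$ of $\Delta$, with $f$ of length $\ell$, define a path $c_z$ of length $\ell$ from $r\rho(z)$ to $z$ by
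\[
c_z(u)=
\begin{cases}
(\gamma,\ s,\ f(u),\ f[0,u],\ \theta)&\text{if }\Delta=\Delta_R,\\
(\gamma,\ f(\ell-u),\ t,\ f[\ell-u,\ell],\ \theta)&\text{if }\Delta=\Delta_L.
\end{cases}
\]
Its image in $\Delta_0$ is constant. Its moving endpoint is directed in $\Gamma.T$, respectively $\Gamma.T^\op$, by Lemma~\ref{basic}(b). The $\homt$ coordinate imposes no condition, since that type is undirected. So $c_z$ is directed, and it depends continuously on $z$. Put
\[
\mathsf e(d)(z)=(c_z)_*\,d(\rho z).
\]
This is a continuous section of $D$. To see that it is directed, let $b$ be a directed path in $\Delta$ and put $a=r\rho b$. Since $d$ is a term, $(a,d\rho b)$ is directed in $\Delta.D$. Lemma~\ref{push}, applied to the family $c_{b(u)}$, shows that $(b,\mathsf e(d)b)$ is directed.

If $z$ is in the image of $r$, then $c_z$ has length zero. This gives the computation rule. The formula commutes strictly with substitution in $\Gamma$.
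\end{construction}

In particular, for a type over a directed space $X$, the transport along $f:\homt_X(x,y)$ derived from right elimination is $f_*$.

\subsection{$\Sigma$-types}

\begin{prob}\label{p:sigma}
For $A$ over $\Gamma$ and $B$ over $\Gamma.A$, to construct a type $\Sigma(A,B)$ and an isomorphism $\Gamma.\Sigma(A,B)\cong\Gamma.A.B$ over $\Gamma$, compatibly with substitution.
\end{prob}

\begin{construction}{p:sigma}
By Lemma~\ref{basic}(b), the inclusion $A_\gamma\to\Gamma.A$ is a directed map. Let $B_\gamma$ be the restriction of $B$ along it. The fibre of $\Sigma(A,B)$ over $\gamma$ is $A_\gamma.B_\gamma$, and the total space is $|B|$, rebracketed. The action is
\[
p_*(x,y)=(p_*x,\ h_*y),
\]
where $h$ is the horizontal lift of $p$ starting at $x$. Horizontal lifts are continuous in $(p,x)$ and compatible with concatenation. So the action is continuous and satisfies the unit and composition laws.

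\emph{Each $p_*$ is directed.} Let $p$ run from $\gamma$ to $\gamma'$, and let $(x,y)$ be a directed path in $A_\gamma.B_\gamma$. The horizontal lifts of $p$ starting at the points $x(t)$ join the directed path $(\gamma,x)$ to the directed path $(\gamma',p_*x)$. Now apply Lemma~\ref{push} to $B$.

\emph{Exchange holds.} Take a path $(\gamma(t),x(t),y(t))$ and a family $p_{t,w}$ as in (T4), and write
\[
(x_w(t),y_w(t))=(p_{t,w})_*(x(t),y(t)).
\]
After reparametrizing $w$, it suffices to assume that $(x_0,y_0)$ is directed and to prove that $(x_1,y_1)$ is. By exchange for $A$, every $x_w$ is directed. Fix $s$. By Lemma~\ref{basic}(a), the path $c(w)=x_w(s)$ is directed. Let $h_{t,w}$ be the horizontal lift of $p_{t,w}$ starting at $x(t)$. Apply exchange for $B$ to the family
\[
h_{t,w}\cdot x_w[t,s]\cdot c[w,1]\qquad(t\le s)
\]
of directed paths in $\Gamma.A$, all of which end at $(\gamma',x_1(s))$. For $w=0$ it yields $c_*\circ y_0^s$, which is directed. For $w=1$ it yields $y_1^s$, as required.

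\emph{The rebracketing is an isomorphism.} Let $(p,x,y)$ be a path. If it is directed in either space, then $(p,x)$ is directed in $\Gamma.A$, so we assume this. Fix $s$, and let $h_t$ be the horizontal lift of $p[t,s]$ starting at $x(t)$. The path in the fibre of $\Sigma(A,B)$ over $p(s)$ associated with $(p,x,y)$ is
\[
t\longmapsto\big(x^s(t),\ (h_t)_*y(t)\big).\tag{$*$}
\]
If $(p,x,y)$ is directed in $\Gamma.A.B$, then $(*)$ is directed by Lemma~\ref{push}. Conversely, if $(*)$ is directed, then so is $t\mapsto(h_t\cdot x^s[t,s])_*y(t)$. This is the case $v=t$ of the family
\[
(p,x)[t,v]\cdot h_v\cdot x^s[v,s]\qquad(t\le v\le s).
\]
The case $v=s$ gives $y^s$, which is directed by exchange for $B$.

Substitution preserves fibres and horizontal lifts, so the construction commutes strictly with it.
\end{construction}

This proves parts (1) and (2) of Theorem~\ref{main}.

\section{The universes}\label{sec:universes}

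A \emph{family} is a pair $(X,T)$ of a directed space and a type over it. We often write just $X$, and we call the family undirected if $T$ is. We first describe several operations on families. The universes will be a fixed point of these operations.

\subsection{Generic families}

Let $(X,T)$ be a family. For each type former we need a family whose base represents the possible arguments. The first three are
\[
G_\core(X)=(X,T^\core),\quad G_\op(X)=(X,T^\op),\quad G_\homt(X)=(X.T^\op.T,\ \homt_T).
\]

If $T$ is undirected, we define an undirected type $\Fun$ over $X^\op\times X$, and call this family $G_\Fun(X)$. The fibre over $(a,b)$ is the set of continuous maps $T_a\to T_b$. A function $z\mapsto(a_z,b_z,f_z)$ is a plot if $a$ and $b$ are plots and the induced map $|T[a]|\to|T[b]|$ is continuous. A directed path $(p,q)$ acts by $f\mapsto q_*\circ f\circ\bar p_*$. Since $\Fun$ is undirected, the terms of $\Fun[a,b]$ are the continuous fibrewise maps. This validates abstraction and application.

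\begin{prob}\label{p:generic}
To construct a directed space which represents the functor
\[
F(\Gamma)=\{(a,b)\ :\ a:\Gamma\to X\text{ and }b:\Gamma.T[a]\to X\text{ are directed maps}\}.
\]
\end{prob}

\begin{construction}{p:generic}
An element of $F(\Gamma)$ is determined by the function $\Gamma\to F(*)$ that it induces. Take $F(*)$ as the set of points, $F(Z^\delta)$ as the set of plots on $Z$, and $F(\vec I_\ell)$ as the set of directed paths of length $\ell$.

The axioms on constants and precomposition hold because $F$ is a functor. Plots glue because a finite closed cover of $Z$ pulls back to a finite closed cover of the domain of any plot of $|T[a]|$. Directed paths concatenate because a directed path over $\vec I_{\ell+\ell'}$ can be cut into at most two pieces, each lying over one of the two subintervals.

Elements of $F(\Gamma)$ induce directed maps, by functoriality. Conversely, a directed map from $\Gamma$ gives functions $a$ and $b$, and $a$ is clearly a directed map. Every plot or directed path of $\Gamma.T[a]$ lies over one of $\Gamma$, and factors through the pullback along it. Hence $b$ is a directed map too.
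\end{construction}

Let $G_\Sigma(X)$ be this directed space with the type $\Sigma(T[a],T[b])$, where $(a,b)$ is the universal pair. It is an undirected family if $X$ is.

\subsection{Jumps}

Call a subset of a space \emph{open} if its preimage under every plot is open.

\begin{lemma}\label{local}
Suppose that an action as in (T3) satisfies the unit and composition laws, and that $\Gamma$ has an open cover. If the action preserves those plots whose paths all stay in one member of the cover, then it is continuous.
\end{lemma}

\begin{proof}
Let $(p_z,e_z)_{z\in Z}$ be a plot. Pull the cover back along $(z,v)\mapsto p_z(v\ell_z)$ to the compact space $Z\times[0,1]$, and take a Lebesgue number. This gives a finite closed cover of $Z$ and a number $m$ with the following property: on each closed piece and for each $k$, the $k$th of the $m$ equal parts of $p_z$ stays in one open set. Apply the hypothesis $m$ times on each piece, and glue.
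\end{proof}

Let $(X,T)$ be an undirected family. Let $\Arr(X)$ be the total space of $\Fun$. We write $f$ for its point $(a,b,f)$, and call $(a,a,\id)$ an \emph{identity}. Constant paths of positive length need not act trivially on $T$. We write $\phi^a_\lambda:T_a\to T_a$ for the action of the constant path of length $\lambda$ at $a$.

\begin{prob}\label{p:jump}
To construct an undirected family $(\Jump(X),S)$ on the space $\Arr(X)\times[0,1]$ with the following properties.
\begin{enumerate}
\item Over $\Arr(X)^\delta$, the restrictions of $S$ to the two ends are $T[a]$ and $T[b]$.
\item The path $u\mapsto(f,u)$ is directed and acts by $\phi^b_{1/6}\circ f\circ\phi^a_{1/6}$. It is reversible if $f$ is an identity.
\end{enumerate}
\end{prob}

\begin{construction}{p:jump}
A path $(f,u)$ is directed if $f$ is constant and either $u$ is non-decreasing or $f$ is an identity.

The fibre over $(f,u)$ is $T_a$ if $u<\frac12$, and $T_b$ if $u\ge\frac12$. For an element $x$ of this fibre, put $\hat x=f(x)$ in the first case and $\hat x=x$ in the second. A function $(f,u,x)$ on $Z$ is a plot of $|S|$ if
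\begin{itemize}
\item $(f,u)$ is a plot and $(b,\hat x)$ is a plot of $|T|$, and
\item $(a,x)$ is a plot of $|T|$ on each closed subset of $Z$ on which $u<\frac12$.
\end{itemize}

For a directed path $(f,u)$ of length $\ell$, put
\[
\lambda=\int_0^\ell\max(1-3u(t),0)\,dt,\qquad \mu=\int_0^\ell\max(3u(t)-2,0)\,dt.
\]
If $u$ is non-decreasing, the path acts by
\[
\phi^a_\lambda\ \text{ if }u(\ell)<\tfrac12,\qquad
\phi^b_\mu f\phi^a_\lambda\ \text{ if }u(0)<\tfrac12\le u(\ell),\qquad
\phi^b_\mu\ \text{ if }\tfrac12\le u(0).
\]
If $f$ is an identity, it acts by $\phi^a_{\lambda+\mu}$. These prescriptions agree where both apply. The unit and composition laws hold because $\lambda$ and $\mu$ are additive. Properties (1) and (2) follow from the definitions.

For continuity, we apply Lemma~\ref{local} to the open sets $u<\frac12$, $u>\frac12$ and $\frac13<u<\frac23$. On the first two, the action is $\phi^a_\lambda$ or $\phi^b_\mu$, which is continuous.

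Consider a plot of paths $(f_z,u_z)$ in the third set, with starting elements $x_z$, and let $y_z$ be the transported elements. Here $\lambda=\mu=0$, so $\hat y_z=\hat x_z$, and $(b,\hat y)$ is a plot. Let $Z'$ be a closed set on which $u_z(\ell_z)<\frac12$. On $Z'$ we have $y_z=x_z$, and by compactness there is $c<\frac12$ with $u_z(\ell_z)<c$. On the closed subset of $Z'$ where $u_z(0)\le c$, the function $(a,x)$ is a plot by definition. On the closed subset where $u_z(0)\ge c$, the path $u_z$ fails to be non-decreasing. There $f_z$ is an identity, so $(a,x)=(b,\hat x)$ is again a plot. Hence $(a,y)$ is a plot on $Z'$.
\end{construction}

\subsection{Joins}

The ends of a jump have the same fibres as $a$ and $b$, but they are new points. The next construction connects points which code the same type.

\begin{prob}\label{p:join}
Given an undirected family $(O,T)$, to construct an undirected family $(\Mil(O),E)$ and a directed map $j:O\to\Mil(O)$ with $E[j]=T$, which have the following property.

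Let $Y$ be a space, and let $a:Y\to\Mil(O)$ and $o:Y\to O$ be continuous maps with $E[a]=T[o]$ over $Y^\delta$. Then there is a reversible path from $a(y)$ to $j(o(y))$, continuous in $y$, which acts by $\phi^{a(y)}_2$.
\end{prob}

\begin{construction}{p:join}
A point is a formal sum $\sum_{i\ge0}t_io_i$. The weights $t_i$ are non-negative, finitely many are nonzero, and their sum is $1$. The index $i$ is \emph{active} if $t_i>0$, and the entry $o_i\in O$ is given only for active $i$. We require that the types $T[o_i]$ over the point be equal for all active $i$.

A function on $Z$ is a plot if its weights are continuous and the following holds. On every closed subset $Z'$ on which indices $i$ and $k$ are active, possibly with $i=k$, the entries $o_i$ and $o_k$ are plots and $T[o_i]=T[o_k]$ over $(Z')^\delta$. A path is directed if, on every closed subinterval on which $i$ and $k$ are active, $o_i$ and $o_k$ are directed and $T[o_i]=T[o_k]$ over the directed subinterval.

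Equality of two types over $Z^\delta$ can be checked on a finite closed cover. Equality of two types over $\vec I_\ell$ can be checked on the pieces of a finite subdivision. It follows that $\Mil(O)$ is a directed space.

The fibre of $E$ is the common fibre of the active entries. A function $x$ over a plot is a plot of $|E|$ if $(o_i,x)$ is a plot of $|T|$ on every closed set on which $i$ is active. The sets $N_i=\{t_i>0\}$ form an open cover. To transport along a directed path, subdivide it into pieces which each lie in some $N_i$, and on such a piece use the action of the path $o_i$. The result does not depend on the choices, by the definition of directed paths. Over $N_i$ these data are those of $T[o_i]$, so the action is continuous by Lemma~\ref{local}. The point $j(o)$ has $t_0=1$ and $o_0=o$.

It remains to construct the connecting paths. We first shift all indices up by one, and then move the weight to the vacant index $0$. Write $a(y)=\sum t_io_i$. Let $\alpha_i(w)$ be $1$ for $w\le2^{-i-1}$, be $0$ for $w\ge2^{-i}$, and be linear in between. For $w\in[0,1]$ give index $i$ the weight
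\[
\alpha_i(w)\,t_i+(1-\alpha_{i-1}(w))\,t_{i-1},
\]
omitting the second summand for $i=0$. For $w\in[1,2]$ give index $0$ the weight $w-1$, and index $i\ge1$ the weight $(2-w)t_{i-1}$. The weight of index $i$ is continuous in $(y,w)$ and vanishes at $w=2^{-i}$. Let its entry be $o_i$ for $w<2^{-i}$ and $o_{i-1}$ for $w>2^{-i}$, where $o_{-1}=o(y)$.

To check continuity, restrict to a plot $Z\to Y$. A closed subset of $Z\times[0,2]$ on which two indices are active splits into finitely many closed pieces, on each of which both entries are given by fixed functions $o_m$. Each of these pulls $T$ back to $E[a]$. So we have a plot. For fixed $y$, an entry is constant on every interval on which its index is active. The path is therefore reversible, and it acts by $\phi^{a(y)}_2$.
\end{construction}

\subsection{The fixed point}

Fix an inaccessible cardinal $\kappa$, and call a set \emph{small} if it belongs to $V_\kappa$. A context is small if its set of points is, and a type is small if its fibres are. Let $\mathcal P$ be the set of families $(X,T)$ such that $T$ is small and the set of points of $X$ is a subset of $V_\kappa$. Put $(X,T)\le(X',T')$ if
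\begin{itemize}
\item the points of $X$ are points of $X'$, and the inclusion is continuous;
\item a path of $X$ is directed in $X$ if and only if it is directed in $X'$;
\item $T$ is the pullback of $T'$ along the inclusion.
\end{itemize}
This is a partial order. We do not ask that $X$ be a subspace of $X'$.

\begin{lemma}\label{chains}
Every chain in $\mathcal P$ has a least upper bound, which is undirected if the members of the chain are.
\end{lemma}

\begin{proof}
Take the unions of the sets of points, of plots, of directed paths, and of plots of the total spaces. The fibres and the actions of individual paths are inherited. Each axiom for a space or a directed space involves finitely many plots or paths, so it can be checked in one member $(X_i,T_i)$ of the chain.

Consider a plot of directed paths in the union. Its evaluation is a plot of some $X_i$. Each of its paths is directed in some member of the chain, and hence in $X_i$, by the second condition on the order. So it is a plot of $MX_i$. It follows that each instance of continuity in (T3), and each instance of (T4), takes place in one member of the chain. Thus the union is a family.

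Over a plot of $X_i$, the plots of the total space are the same in $(X_i,T_i)$ and in any larger family. This shows both that the union is an upper bound and that it lies below every upper bound.
\end{proof}

\begin{lemma}\label{monotone}
Disjoint union and the operations $G_\core$, $G_\op$, $G_\homt$, $G_\Fun$, $G_\Sigma$, $\Jump$ and $\Mil$ preserve $\mathcal P$ and are monotone, where they are defined.
\end{lemma}

\begin{proof}
The new points are finite tuples of old points, real numbers, elements of fibres, and functions with small domain. The new fibres are obtained from small sets by sums and sets of functions. So $\mathcal P$ is preserved.

Let $X\le X'$. Each operation defines its points, plots and directed paths by two kinds of condition. The first asks that certain functions into $X$ be continuous or directed, and these conditions pass from $X$ to $X'$. The second concerns the pullbacks of $T$ along those functions, and these pullbacks are the same for $T$ and $T'$. So the new inclusion is a directed map. The new types are also defined from these pullbacks, and so they correspond under the inclusion.

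Finally, take a path in the family built from $X$ which is directed in the family built from $X'$. The paths that are required to be directed in $X$ are already paths of $X$, and they are directed in $X'$. Hence they are directed in $X$. For example, for a path $(a,b)$ in $G_\Sigma(X)$, this applies first to $a$, and then to the images under the continuous map $b$ of the directed paths of $\vec I_\ell.T[a]$.
\end{proof}

\begin{prob}\label{p:univ}
To construct families $(\V,\El)$ and $(\U,\El)$, the second undirected, with the operations on codes of Section~\ref{sec:syntax}. Every small type in a small context should have a code in $\V$, and a code in $\U$ if it is undirected.
\end{prob}

\begin{construction}{p:univ}
Let $B$ be the disjoint union of all families with small base and small type, and let $B^u$ be the disjoint union of the undirected ones. Consider the following equations for a pair of elements of $\mathcal P$, the second undirected:
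\begin{align*}
\V&=B\sqcup G_\Sigma(\V)\sqcup G_\core(\V)\sqcup G_\op(\V)\sqcup\U,\\
\U&=\Mil\big(B^u\sqcup G_\Sigma(\U)\sqcup G_\homt(\V)\sqcup G_\Fun(\U)\sqcup\Jump(\U)\big).
\end{align*}
The right-hand sides define a monotone map, by Lemma~\ref{monotone}. Iterate it from the pair of empty families, taking least upper bounds at limit ordinals by Lemma~\ref{chains}. The sequence is increasing and $\mathcal P$ is a set, so it reaches a fixed point.

Regard $\V$ and $\U$ as closed types. Their terms in context $\Gamma$ are the directed maps from $\Gamma$, and we put $\El(a)=\El[a]$. Each summand has a directed map to its universe which pulls $\El$ back to the type of that summand. For $\U$ this map is the inclusion followed by $j$.

The summands $B$ and $B^u$ provide the codes for small types. The arguments of a type former in context $\Gamma$ amount to a directed map from $\Gamma$ to the base of the generic family. We define the code by composing this with the map to the universe. It commutes with substitution, and it decodes to the right type because the type formers commute strictly with substitution.
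\end{construction}

\subsection{Directed univalence}

The types $\homt_\U$ and $\Fun$ over $\U^\op\times\U$ have total spaces $M\U$ and $\Arr(\U)$. Define $\tr(p)=p_*$. This is continuous by (T3), and it specializes to the transport derived from elimination. The following completes the proof of Theorem~\ref{main}.

\begin{thm}\label{dua}
The map $\tr:M\U\to\Arr(\U)$ is a fibrewise homotopy equivalence over $\U\times\U$. Consequently $\U$ satisfies directed univalence.
\end{thm}

\begin{proof}
Apply Problem~\ref{p:join} with $Y=\Arr(\U)$, to the source map $a$ and the map $f\mapsto(f,0)$ into the summand $\Jump(\U)$. Its hypothesis is property (1) of Problem~\ref{p:jump}. We obtain reversible paths $\sigma_f$ from $a$ to $j(f,0)$, continuous in $f$. In the same way we obtain reversible paths $\tau_f$ from $b$ to $j(f,1)$. Put
\[
\ua(f)=\sigma_f\cdot\big(u\mapsto j(f,u)\big)\cdot\overline{\tau_f}.
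\]
This is a directed path from $a$ to $b$, continuous in $f$. It acts by $\phi^b_\lambda\circ f\circ\phi^a_\lambda$ with $\lambda=2+\frac16$. Letting $\lambda$ decrease to $0$ gives a fibrewise homotopy
\[
\tr\circ\ua\simeq\id .
\]

Now let $p$ be a directed path of length $\ell$ from $a$ to $b$. The directed paths
\[
\ua\big(p[0,w\ell]_*\big)\cdot p[w\ell,\ell]\qquad(0\le w\le1)
\]
run from $a$ to $b$ and are continuous in $(p,w)$. They form a fibrewise homotopy between $\ua\circ\tr$ and the map $p\mapsto e_a\cdot p$, where $e_a=\ua(a,a,\id)$.

The loop $e_a$ is reversible, by property (2) of Problem~\ref{p:jump}. So $k(p)=\overline{e_a}\cdot p$ defines a fibrewise map on $M\U$. The loop $\overline{e_a}\cdot e_a$ contracts along itself through directed loops, continuously in $a$. Hence $k\circ\ua\circ\tr\simeq\id$, and
\[
\ua\circ\tr\ \simeq\ k\circ\ua\circ\tr\circ\ua\circ\tr\ \simeq\ k\circ\ua\circ\tr\ \simeq\ \id .
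\]

All the types involved are undirected, so continuous sections are terms. Thus $\tr$ and $\ua$ are terms, and the two fibrewise homotopies are terms of the required $\homt$ types.
\end{proof}

The restriction to undirected fibres cannot be dropped in this model. Suppose that a family $(W,T)$ has a point as its fibre over $a$, and $\vec I_1$ as its fibre over $b$. By Lemma~\ref{basic}(a), the map $p\mapsto p_*$ is constant on the path components of $\homt_W(a,b)$. The space of maps $T_a\to T_b$ is $[0,1]$. So transport has no continuous section, even up to isomorphism in $T_b$, since distinct points of $\vec I_1$ are not isomorphic.

\section{Directed homotopy theory and concurrency}\label{sec:concurrency}

\subsection{The sketched interpretation}

We now show that the two changes to North's sketch are needed.

Let $C$ be the circle, ordered as the union of two increasing arcs with common endpoints. Let $X$ be its unreduced suspension, a $2$-sphere. Order $X$ by giving $C\times(0,1)$ the product order and making the poles $x$ and $y$ the least and greatest elements. In both spaces, the directed paths are the non-decreasing ones. For $c\in C$ let $m(c)$ be the meridian through $c$, a directed path of length $1$ from $x$ to $y$. The map $m$ sends directed paths in $C$ to directed homotopies.

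\begin{prop}\label{nogo}
Consider any model of North's rules with $\Sigma$-types whose contexts are directed spaces, either Grandis's or ours, and in which $X$ is a closed type. Suppose that the following hold for every closed type $T$.
\begin{enumerate}
\item $T^\core$ and $T^\op$ have the same underlying space as $T$, and $\sci$ and $\sci^\op$ are the identity on it.
\item The underlying space of the context $s:T^\op,\ t:T,\ f:\homt_T(s,t)$ is the space of directed paths of $T$, with $s$ and $t$ the endpoints. The paths may have length $1$ or arbitrary length.
\end{enumerate}
Let $H=\homt_X(x,y)$. If directed homotopies are directed paths of $H$, then $H^\core$ has a non-constant directed path.
\end{prop}

\begin{proof}
In the context $s:X^\core,\ t:X,\ f:\homt_X(\sci^\op s,t)$, form the type
\[
Q(s,t,f)=\sum_{g\,:\,\homt_X(\sci^\op s,t)^\core}\homt_{\homt_X(\sci^\op s,t)}(\sci^\op g,f).
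\]
Apply right elimination with $\Theta(s)=Q(s,\sci s,1_s)$, $D=Q$ and $d=\theta$. By (1) there is a closed term $g_0$ of $\homt_X(x,x)^\core$ with $\sci g_0=1_x$, and then $(g_0,1_{g_0})$ is a closed term of $\Theta(x)$. Substitute it for $\theta$, and substitute $x$ and $y$ for $s$ and $t$. We obtain a term of $Q(x,y,f)$ in the context $f:H$.

Its first component is a directed map $g:H\to H^\core$. By (2), its second component is a homotopy from $g$ to the identity of the underlying space of $H$.

Suppose that $H^\core$ has only constant directed paths. By hypothesis $m:C\to H$ is a directed map. So $gm$ is constant on each of the two arcs, and hence constant. Thus $m$ is null-homotopic in the space of paths from $x$ to $y$. Evaluating paths, we obtain a homotopy from the identity of $X$ to a map which factors through an interval. This is impossible, since $X$ is a sphere.
\end{proof}

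This rules out the sketch itself. It also rules out making $\homt$ types undirected while keeping North's core. Finally, it rules out using our core while keeping her $\homt$ types, because in a partially ordered space every reversible directed homotopy is constant.

\subsection{Undirected paths}

North designed her theory so that $\homt$ types need not be transportable along undirected paths. Our model has both kinds of path and exhibits this behaviour.

For a type $T$, let $T^\sharp$ be the undirected type with the same total space and action. Every term of $T$ or $T^\op$ is a term of $T^\sharp$, and we put $\mathsf{Id}_T=\homt_{T^\sharp}$. Its fibres are spaces of arbitrary paths. Since $T^\sharp$ is its own core and its own opposite, North's rules become Martin-L\"of's rules for identity types, for those families which are defined over $T^\sharp$. The family $\homt_T(s,-)$ is not of this kind in general. In $\vec I_1$, the types $\mathsf{Id}(1,0)$ and $\homt(1,1)$ are inhabited, while $\homt(1,0)$ is empty.

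\subsection{Reachable and safe states}

Let a directed space $X$ describe a concurrent system with initial state $x_0$ and final state $x_1$. The types proposed in \cite{Nor19},
\[
\mathtt{Reachable}(X)=\sum_{x:X}\homt_X(x_0,x),\qquad
\mathtt{Safe}(X)=\sum_{x:X^\op}\homt_X(x,x_1),
\]
now have their intended meaning. The first is the space of executions that start at $x_0$, and its image in $X$ is the set of reachable states. The second is the space of executions that end at $x_1$, and its image is the set of safe states.

More generally, a subset $P\subseteq X$ is the set of points with inhabited fibre for some type over $X$ if and only if no execution leaves $P$. One direction is transport. For the other, take a one-point fibre over $P$ and an empty fibre elsewhere, with the plots of the subspace $P$. So types over $X$ are proof-relevant invariants of the system. Since the model makes no quotient of the spaces of executions, iterated $\homt$ types record all of their homotopy groups.

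\subsection{Future work}

We have used plots to obtain the generic families $G_\Sigma$ and $G_\Fun$, and we have not constructed universes among Grandis's topological d-spaces themselves. Our function types have undirected codomain, and general $\Pi$-types remain to be treated. It would also be useful to formulate an induction principle for geometric realizations of precubical sets. Together with Theorem~\ref{dua}, this should make it possible to compute spaces of executions inside the type theory.

\end{document}
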